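\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs,enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=3pt}

\newcommand{\cA}{\mathscr{A}}\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Coker}{Coker}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Image}{Im}\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Prj}{Prj}
\newcommand{\QMod}{{}_{Q,A}\!\Mod}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
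\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{DefIntro}[ThmIntro]{Definition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[$Q$-shaped minimal models]{Minimal models in the $Q$-shaped derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen proved that each object of the $Q$-shaped derived category $\cD_Q(A)$ has a minimal semiinjective resolution. This paper replaces the injective modules by the core of an arbitrary complete hereditary cotorsion pair of $A$-modules.

\medskip\noindent
We lift each such pair to a model structure for $\cD_Q(A)$. Under a mild non-degeneracy assumption, we prove that minimal models exist if and only if the modules in the core have semiregular endomorphism rings. We also prove that minimal models exist for each abelian model structure on a Grothendieck category whose cofibrant objects, or trivially cofibrant objects, are closed under filtered colimits.

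\medskip\noindent
It follows that minimal semiprojective resolutions exist precisely over left perfect rings, while minimal flat cotorsion models exist over all rings. For chain complexes, the last statement answers a question of Nakamura--Thompson.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper extends the theory of minimal semiinjective resolutions in $\cD_Q(A)$, the $Q$-shaped derived category of a ring $A$, to the resolutions given by any complete hereditary cotorsion pair, and determines the pairs for which minimal resolutions exist.

The category $\cD_Q(A)$ is due to Holm--J\o rgensen \cite{HJ-JLMS}. Its instances include the derived categories of chain complexes, $N$-complexes, and differential modules. The main result of \cite{HJ-min}, Theorem B there, says that each object of $\cD_Q(A)$ has a minimal semiinjective resolution, and that each semiinjective object is the direct sum of a minimal one and an injective object.

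For chain complexes, this goes back to Avramov--Foxby--Halperin; see \cite[app.\ B]{CFH} and Krause \cite[app.\ B]{Krause}. The projective counterpart, which needs projective covers, originates with Eilenberg \cite{Eilenberg}. Nakamura--Thompson \cite{NT} obtained a flat cotorsion counterpart over commutative noetherian rings of finite Krull dimension and left the case of a general ring open. Theorem \ref{thm:main} below treats all these coefficients at once, for all $Q$, and includes a converse. Theorem \ref{thm:general} removes the need for a diagram category altogether.

Our standing assumptions are those of \cite{HJ-min}.
\begin{itemize}[itemsep=3pt]
\item $\Bbbk\neq0$ is a commutative ring which is noetherian and hereditary, hence a finite product of Dedekind domains and fields. $A$ is a $\Bbbk$-algebra with category of left modules $\Mod(A)$.
\item $Q$ is a small $\Bbbk$-linear category. Each $Q(p,q)$ is finitely generated projective over $\Bbbk$. For fixed $q$, only finitely many $Q(p,q)$ and $Q(q,p)$ are non-zero.
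\item $Q$ has a Serre functor, that is, a $\Bbbk$-linear autoequivalence $S$ with natural isomorphisms $Q(p,q)\cong\Hom_\Bbbk(Q(q,Sp),\Bbbk)$.
\item $Q$ has a nilpotent ideal $\fr$ such that $Q(q,q)=\Bbbk\oplus\fr(q,q)$, where $\Bbbk$ is spanned by the identity, and $\fr(p,q)=Q(p,q)$ for $p\neq q$.
\end{itemize}
The following notation is used throughout.
\begin{itemize}[itemsep=3pt]
\item $\QMod$ is the category of \emph{diagrams}, meaning $\Bbbk$-linear functors $Q\to\Mod(A)$, and $\cE$ is the class of exact diagrams of \cite[def.\ 4.1]{HJ-JLMS}. The symbol $\perp$ refers to $\Ext^1$.
\item $\epsilon_q\colon Q(q,q)\to\Bbbk$ is the projection with kernel $\fr(q,q)$, and $\sigma_q\in Q(q,Sq)$ is the morphism corresponding to $\epsilon_q$ under Serre duality. For chain complexes $\sigma_q$ is the differential $\partial$, and for $N$-complexes it is $\partial^{N-1}$.
\end{itemize}

\begin{center}{\bf Minimal models}\end{center}

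A \emph{Hovey triple} $(\cC,\cW,\cF)$ in a Grothendieck category $\cG$ consists of classes such that $\cW$ is thick and $(\cC\cap\cW,\cF)$ and $(\cC,\cW\cap\cF)$ are complete cotorsion pairs. By \cite[thm.\ 2.2]{Hovey}, these are the cofibrant, trivial, and fibrant objects of an abelian model structure, whose homotopy category we denote by $\Ho(\cG)$. The objects of $\cC\cap\cF$ are called \emph{bifibrant}, and $\omega=\cC\cap\cW\cap\cF$ is called the \emph{core}.

\begin{DefIntro}\label{def:A}
\begin{enumerate}
\item An object $M$ is \emph{minimal} if it is bifibrant and each weak equivalence $M\to M$ is an automorphism.
\item A \emph{minimal model} of $X$ is a minimal object $M$ with an isomorphism $X\cong M$ in $\Ho(\cG)$.
\item A morphism $f\colon X\to Y$ in an additive category is \emph{radical} if $1-gf$ is invertible for each $g\colon Y\to X$. It is \emph{semiregular} if there is $g\colon Y\to X$ such that $gfg=g$ and $f-fgf$ is radical.
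\end{enumerate}
\end{DefIntro}

Part (i) is modelled on Avramov--Martsinkovsky \cite{AM}. If $X$ is cofibrant, then a minimal model is given by a weak equivalence $X\to M$, and if $X$ is fibrant, by one in the opposite direction. For the triple $(\QMod,\cE,\cE^\perp)$ we recover the minimal semiinjective resolutions of \cite{HJ-min}; see Theorem \ref{thm:char}. Part (iii) follows Nicholson \cite[sec.\ 2]{Nicholson}, who showed that all elements of a ring $R$ are semiregular if and only if $R/J(R)$ is von Neumann regular and idempotents lift modulo the Jacobson radical $J(R)$. Such a ring is called \emph{semiregular}.

\begin{center}{\bf Existence and uniqueness of minimal models}\end{center}

We first need the model structures. For a diagram $X$, set $CX=X/\fr X$. For a class $\cA$ of modules, set
\[
\cE(\cA)=\{\,X\in\cE\mid (CX)(q)\in\cA\text{ for each }q\,\}.
\]

\begin{ThmIntro}\label{thm:model}
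Let $(\cA,\cB)$ be a complete hereditary cotorsion pair in $\Mod(A)$. Then
\[
\big({}^\perp\cE(\cB),\ \cE,\ \cE(\cA)^\perp\big)
\]
is a Hovey triple in $\QMod$ with homotopy category $\cD_Q(A)$. The trivially cofibrant objects are $\cE(\cA)$ and the trivially fibrant objects are $\cE(\cB)$.
\end{ThmIntro}

For chain complexes this is due to Gillespie \cite{Gil04} and Yang--Liu \cite{YL}. When $\Bbbk$ is a field, the lifted cotorsion pairs were studied in \cite{HJ-Adv}, with completeness under extra hypotheses. Ma--Yang \cite{MY} recently proved the case of differential modules, and left open whether the lifted pairs are compatible for general $Q$.

Our main result is the following.

\begin{ThmIntro}\label{thm:main}
Let $(\cA,\cB)$ be a complete hereditary cotorsion pair in $\Mod(A)$, and give $\QMod$ the model structure of Theorem \ref{thm:model}.
\begin{enumerate}
\item A bifibrant diagram $X$ is minimal if and only if each $X(\sigma_q)$ is radical. It has a minimal model if and only if each $X(\sigma_q)$ is semiregular.
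\item The conditions below satisfy \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)} $\Leftrightarrow$ \textup{(d)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cA$ is closed under filtered colimits.
\item Each module in $\cA\cap\cB$ has a semiregular endomorphism ring.
\item Each bifibrant diagram is the direct sum of a minimal diagram and a diagram in the core.
\item Each diagram has a minimal model.
\end{enumerate}
\item If $\Bbbk$ is a domain and $\fr\neq0$, then \textup{(b)}, \textup{(c)}, \textup{(d)} are equivalent.
\end{enumerate}
\end{ThmIntro}

The pair $(\Mod(A),\Inj(A))$ satisfies (a), and conditions (c) and (d) for this pair are \cite[thm.\ B]{HJ-min}. Part (iii) shows that the existence of minimal models does not depend on the shape $Q$. The case $\fr=0$ has to be excluded because it gives $\cD_Q(A)=0$.

Uniqueness, and the sufficiency of closure under filtered colimits, hold far beyond diagram categories.

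\begin{ThmIntro}\label{thm:general}
Let $(\cC,\cW,\cF)$ be a Hovey triple with core $\omega$ in a Grothendieck category $\cG$.
\begin{enumerate}
\item Each weak equivalence between minimal objects is an isomorphism, and minimal models are unique up to isomorphism in $\cG$.
\item If $M\oplus W\cong M'\oplus W'$ with $M,M'$ minimal and $W,W'\in\omega$, then $M\cong M'$ and $W\cong W'$.
\item Assume that $\cC$ or $\cC\cap\cW$ is closed under filtered colimits. Then each bifibrant object has the form $M\oplus W$ with $M$ minimal and $W\in\omega$, and each object has a minimal model.
\end{enumerate}
\end{ThmIntro}

The model structure need not be hereditary or cofibrantly generated. Part (iii) applies whenever all objects are cofibrant, in particular to the injective model structure of \cite[thm.\ A]{HJ-JLMS}. So Theorems B, C, D of \cite{HJ-min} remain true when their hypotheses \emph{Strong retraction} and \emph{Nilpotence} are weakened to the Retraction Property of \cite{HJ-JLMS}. For instance, $Q$ may be the integral group ring of a finite group. Part (iii) also applies to the flat model structure of \cite{Gil07} on complexes of quasi-coherent sheaves over a quasi-compact semiseparated scheme.

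\begin{center}{\bf Projective and flat cotorsion coefficients}\end{center}

For the pair $(\Prj(A),\Mod(A))$, the bifibrant diagrams form the class ${}^\perp\cE$ of semiprojective diagrams, and we call the minimal models \emph{minimal semiprojective resolutions}. For the pair of flat and cotorsion modules, we call them \emph{minimal flat cotorsion models}.

\begin{ThmIntro}\label{thm:appl}
\begin{enumerate}
\item Each diagram has a minimal flat cotorsion model.
\item If $A$ is left perfect, then each diagram has a minimal semiprojective resolution. The converse holds if $\Bbbk$ is a domain and $\fr\neq0$.
\end{enumerate}
\end{ThmIntro}

The ring theoretic implication (a) $\Rightarrow$ (b) in Theorem \ref{thm:main} is known. It is due to Guil Asensio--Herzog \cite{GH} for flat cotorsion modules and to Guil Asensio--Keskin T\"ut\"unc\"u--Srivastava \cite[sec.\ 5]{GKS} for cotorsion pairs of modules; see also \cite[sec.\ 5]{AST}. We give a direct proof of the version for Grothendieck categories which Theorem \ref{thm:general} requires. The use of such endomorphism rings to produce minimal morphisms appears in Krause--Saor\'{\i}n \cite{KS}.

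\begin{center}{\bf Structure of the paper}\end{center}

Section \ref{sec:prelim} treats semiregular morphisms. Section \ref{sec:general} characterises minimal objects and proves Theorem \ref{thm:general}. Sections \ref{sec:model}, \ref{sec:main}, \ref{sec:appl} prove Theorems \ref{thm:model}, \ref{thm:main}, \ref{thm:appl}. Appendix \ref{app} deals with chain complexes and the question of Nakamura--Thompson.

\section{Preliminary results}\label{sec:prelim}

This section reduces the splitting of an object to the semiregularity of a single morphism, and gives a source of semiregular morphisms.

We work in a Grothendieck category $\cG$. An \emph{additive subcategory} is a full subcategory closed under finite direct sums and direct summands. We use the following standard facts; see \cite{Kelly}. The radical morphisms form an ideal whose part in $\End(X)$ is $J(\End(X))$. A morphism which is invertible modulo this ideal is invertible. Finally, $1-gf$ is invertible if and only if $1-fg$ is.

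\begin{Lemma}\label{lem:corner}
If $\iota$ is a split monomorphism, $\pi$ is a split epimorphism, and $\iota f\pi$ is semiregular, then $f$ is semiregular.
\end{Lemma}

\begin{proof}
Set $h=\iota f\pi$ and choose $k$ with $khk=k$ and $h-hkh$ radical. Then $g=\pi k\iota$ satisfies $gfg=g$ and $\iota(f-fgf)\pi=h-hkh$. Composing with a retraction of $\iota$ and a section of $\pi$ shows that $f-fgf$ is radical.
\end{proof}

Apply this to $X\oplus Y\to X\xrightarrow{f}Y\to X\oplus Y$. It shows that all morphisms in an additive subcategory are semiregular if and only if all its objects have semiregular endomorphism rings. We then call the subcategory \emph{semiregular}.

Let $\omega$ be an additive subcategory. Call an object $X$ of $\cG$ \emph{$\omega$-reduced} if each endomorphism of $X$ which factors through an object of $\omega$ is radical. In this case, all morphisms $X\to W$ and $W\to X$ with $W\in\omega$ are radical.

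\begin{Lemma}\label{lem:split}
Let $p\colon W\to X$ be an $\omega$-precover and $i\colon X\to W'$ an $\omega$-preenvelope.
\begin{enumerate}
\item $X$ is $\omega$-reduced if and only if $ip$ is radical.
\item $X$ is the direct sum of an $\omega$-reduced object and an object of $\omega$ if and only if $ip$ is semiregular.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The endomorphisms of $X$ which factor through $\omega$ form an ideal, and they are the composites $phi$ with $h\colon W'\to W$. This ideal lies in $J(\End(X))$ if and only if each $1-phi$ is invertible, that is, if and only if each $1-hip$ is invertible.

(ii) Set $f=ip$. Let $e$ be an idempotent endomorphism of $X$. Composing $p$ with the projection onto $\Ker e$, and $i$ with the inclusion of $\Ker e$, gives an $\omega$-precover and an $\omega$-preenvelope of $\Ker e$. By (i),
\begin{equation}\label{eq:reduced}
\Ker e\text{ is $\omega$-reduced}\iff i(1-e)p\text{ is radical.}
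\end{equation}
Suppose that $gfg=g$ and that $f-fgf$ is radical. Then $e=pgi$ is idempotent. Its image is a retract of $W$, so lies in $\omega$. Since $i(1-e)p=f-fgf$, its kernel is $\omega$-reduced.

Conversely, let $e$ be an idempotent with $\Image e\in\omega$ and $\Ker e$ $\omega$-reduced. Write $e=phi$ and set $g=hieph$. Then $gfg=hie(phi)(phi)eph=g$ and $fgf=i(phi)e(phi)p=iep$. So $f-fgf=i(1-e)p$ is radical by \eqref{eq:reduced}.
\end{proof}

Step 1 of the next proof adapts the descending chain argument used for cotorsion rings in \cite{GH} and \cite{CG}. Step 2 is a form of the classical argument with mutual supplements; compare \cite{KM}.

\begin{Proposition}\label{pro:core}
Let $\cA$ be an additive subcategory of $\cG$ which is closed under filtered colimits. Then $\cA\cap\cA^\perp$ is semiregular.
\end{Proposition}

\begin{proof}
Let $f\colon W\to W'$ be a morphism in $\cA\cap\cA^\perp$ and set $R=\End(W)$. A morphism $u\colon W\to U$ defines a left ideal $I(u)=\Hom(U,W)u$ of $R$.

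Step 1: Let $u\colon W\to U$ and $v\colon W\to V$ satisfy $U,V\in\cA$ and $I(u)+I(v)=R$. We show that $I(v)$ contains a left ideal $L$ which is minimal subject to $I(u)+L=R$.

Suppose not. We construct a direct system $(V_\alpha)$ in $\cA$, indexed by the ordinals, with compatible morphisms $v_\alpha\colon W\to V_\alpha$ such that $v_0=v$ and $I(u)+I(v_\alpha)=R$. Compatibility makes the $I(v_\alpha)$ a descending chain.

Given $v_\alpha$, there is by assumption a left ideal $L\subsetneq I(v_\alpha)$ with $I(u)+L=R$. Pick $b\in L$ with $1-b\in I(u)$, and write $b=cv_\alpha$. Set $V_{\alpha+1}=W$ and $v_{\alpha+1}=b$, with transition morphism $c$. Then $I(v_{\alpha+1})=Rb\subsetneq I(v_\alpha)$.

At a limit ordinal $\lambda$, take the colimit. The equation $I(u)+I(v_\alpha)=R$ says that $\binom{u}{v_\alpha}\colon W\to U\oplus V_\alpha$ is a split monomorphism, and then its cokernel is in $\cA$. Filtered colimits are exact, so $\binom{u}{v_\lambda}$ is a monomorphism with cokernel in $\cA$. It splits because $W\in\cA^\perp$, whence $I(u)+I(v_\lambda)=R$.

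This gives strictly descending chains of left ideals of arbitrary length, which is impossible.

Step 2: By Step 1 with $(u,v)=(f,1_W)$, there is a left ideal $L$ minimal subject to $I(f)+L=R$. By minimality it is principal, say $L=Rb_0=I(b_0)$. By Step 1 with $(u,v)=(b_0,f)$, there is $L'\subseteq I(f)$ minimal subject to $L'+L=R$. Write $1=a+b$ with $a\in L'$ and $b\in L$.

Since $1=a^2+(1+a)b$, minimality gives $L'=Ra^2$, so $a=xa^2$ for some $x$. The element $c=1-xa$ satisfies $ca=0$, hence $c=cb\in L$. Since $1-c\in I(f)$, minimality gives $L=Rc$. Thus $ba=0$, so $a$ is idempotent. Write $a=g_0f$ and set $g=ag_0$. Then $gf=a$, $gfg=g$, and $f-fgf=fb$.

Step 3: We show that $fb$ is radical. For $h\colon W'\to W$, the element $hfb=hf-hfa$ lies in $I(f)\cap L$, so it suffices to prove $I(f)\cap L\subseteq J(R)$. Let $z\in I(f)\cap L$. In the equation $1=(a+bz)+b(1-z)$, the first term is in $I(f)$ and the second is in $L$. Hence $L=Rb(1-z)$. In particular $z\in R(1-z)$, so $1-z$ is left invertible. This holds for all $z$ in the left ideal $I(f)\cap L$, which therefore lies in $J(R)$.
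\end{proof}

\section{Minimal objects in abelian model categories}\label{sec:general}

This section extends the characterisations in \cite[thm.\ 2.1(i)--(iv)]{HJ-min} and proves Theorem \ref{thm:general}. Let $(\cC,\cW,\cF)$ be a Hovey triple in $\cG$ with core $\omega$. We need two known facts.
\begin{itemize}[itemsep=3pt]
\item[(M1)] Each object is isomorphic in $\Ho(\cG)$ to a bifibrant object, and a morphism is a weak equivalence if and only if it is invertible in $\Ho(\cG)$. For $X\in\cC$ and $Y\in\cF$, the group $\Hom_{\Ho(\cG)}(X,Y)$ is $\Hom_\cG(X,Y)$ modulo the morphisms which factor through $\omega$. See \cite[thm.\ 1.2.10]{Hovey-book} and \cite[prop.\ 4.4]{Gil11}.
\item[(M2)] A monomorphism is a weak equivalence if and only if its cokernel is in $\cW$, and dually for epimorphisms; see \cite[lem.\ 5.8]{Hovey}. Each weak equivalence is a composite of two such morphisms, so the weak equivalences depend only on $\cW$.
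\end{itemize}

\begin{Lemma}\label{lem:approx}
If $\omega$ is semiregular, then each bifibrant object $X$ is the direct sum of an $\omega$-reduced object and an object of $\omega$.
\end{Lemma}

\begin{proof}
There is an exact sequence $0\to X\xrightarrow{i}W'\to Z\to0$ with $W'\in\cW\cap\cF$ and $Z\in\cC$. Then $W'\in\omega$ because $\cC$ is closed under extensions, and $i$ is an $\omega$-preenvelope because $\Ext^1(Z,\omega)=0$. Dually, $X$ has an $\omega$-precover. Now use Lemma \ref{lem:split}(ii).
\end{proof}

\begin{Theorem}\label{thm:char}
Let $X$ be bifibrant. Conditions \textup{(i)--(iv)} below are equivalent and imply \textup{(v)} and \textup{(vi)}. If $\omega$ is semiregular, then all six are equivalent.
\begin{enumerate}
\item $X$ is minimal.
\item $X$ is $\omega$-reduced.
\item Each weak equivalence $X\to Y$ with $Y\in\cC$ is a split monomorphism.
\item Each weak equivalence $Y\to X$ with $Y\in\cF$ is a split epimorphism.
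\item If $U\subseteq X$ satisfies $U\in\cW$ and $X/U\in\cC$, then $U=0$.
\item $X$ has no non-zero direct summand in $\omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): If $h\in\End(X)$ factors through $\omega$, then $1-h$ is a weak equivalence by (M1), hence invertible. These $h$ form an ideal, so they are radical.

(ii) $\Rightarrow$ (iii): Let $f\colon X\to Y$ be a weak equivalence with $Y\in\cC$. By (M1) there is $g\colon Y\to X$ such that $1-gf$ factors through $\omega$. Then $gf$ is invertible.

(iii) $\Rightarrow$ (i): A weak equivalence $f\colon X\to X$ has a left inverse $g$. This is again a weak equivalence, so has a left inverse too. Hence $g$ and $f$ are invertible.

(ii) $\Rightarrow$ (iv) $\Rightarrow$ (i) is dual.

(iii) $\Rightarrow$ (v): The morphism $X\to X/U$ is a weak equivalence by (M2), hence a monomorphism.

(v) $\Rightarrow$ (vi) is clear. If $\omega$ is semiregular, then (vi) $\Rightarrow$ (ii) by Lemma \ref{lem:approx}.
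\end{proof}

In general, (vi) is weaker than (i). The semiprojective complex $\mathbb Z\xrightarrow{2}\mathbb Z$ has no non-zero contractible summand, but multiplication by $3$ is a non-invertible quasi-isomorphism.

\begin{Lemma}\label{lem:model}
A bifibrant object $X$ has a minimal model if and only if it is the direct sum of a minimal object and an object of $\omega$.
\end{Lemma}

\begin{proof}
A minimal model gives a weak equivalence $M\to X$ by (M1). It is a split monomorphism by Theorem \ref{thm:char}(iii). Its cokernel is bifibrant and lies in $\cW$ by (M2). Conversely, the inclusion $M\to M\oplus W$ is a weak equivalence for $W\in\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) A weak equivalence between minimal objects is monic and epic by Theorem \ref{thm:char}(iii) and (iv). By (M1), two minimal models of an object are linked by a weak equivalence.

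(ii) Write the isomorphism and its inverse as $2\times2$ matrices. The off-diagonal entries are radical by Theorem \ref{thm:char}(ii). So the diagonal entries are invertible modulo the radical, hence invertible.

(iii) We have $\omega=\cA\cap\cA^\perp$ both for $\cA=\cC$ and for $\cA=\cC\cap\cW$, so $\omega$ is semiregular by Proposition \ref{pro:core}. The decomposition follows from Lemma \ref{lem:approx} and Theorem \ref{thm:char}, and minimal models exist by (M1) and Lemma \ref{lem:model}.
\end{proof}

\section{Lifting cotorsion pairs}\label{sec:model}

This section proves Theorem \ref{thm:model} and identifies the core. The main step is Proposition \ref{pro:lift}.

A diagram annihilated by $\fr$ is the same as a collection $L=(L_q)$ of $A$-modules, and we call it a \emph{family}. Each diagram $X$ has a largest quotient which is a family, namely $CX$, and a largest subobject which is a family, denoted $KX$. Since $\fr$ is nilpotent, $CX=0$ implies $X=0$. We use the following results from \cite{HJ-JLMS}.
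\begin{itemize}[itemsep=3pt]
\item[(E1)] $({}^\perp\cE,\cE,\QMod)$ and $(\QMod,\cE,\cE^\perp)$ are Hovey triples with homotopy category $\cD_Q(A)$; see \cite[thm.\ 6.1]{HJ-JLMS}.
\item[(E2)] A diagram is in $\cE$ if and only if the higher left derived functors of $C$ vanish on it, and if and only if the higher right derived functors of $K$ vanish on it; see \cite[thm.\ 7.1]{HJ-JLMS}.
\end{itemize}

\begin{Remark}[Serre duality]\label{rmk:Serre}
Distinct objects of $Q$ are non-isomorphic, so $S$ is bijective on objects. Since $\Bbbk$ is reduced, $\fr(q,q)$ is the set of nilpotent elements of $Q(q,q)$, so $S(\fr)=\fr$.

Let $t_p\colon Q(p,Sp)\to\Bbbk$ correspond to the identity of $p$. By naturality, Serre duality is the perfect pairing which sends $\alpha\in Q(p,q)$ and $\beta\in Q(q,Sp)$ to $t_p(\beta\alpha)=t_q(S(\alpha)\beta)$. The definition of $\sigma_q$ reads
\begin{equation}\label{eq:sigma}
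t_q(\sigma_q\alpha)=\epsilon_q(\alpha)\quad\text{for }\alpha\in Q(q,q).
\end{equation}
For $\rho\in\fr(p,q)$ and $\alpha\in Q(q,p)$ we get $t_q(\sigma_q\rho\alpha)=0$. For $\rho\in\fr(q,p)$ and $\alpha\in Q(p,q)$ we get $t_p(S(\rho)\sigma_q\alpha)=t_q(\sigma_q\alpha\rho)=0$. The pairing is perfect, so
\begin{equation}\label{eq:socle}
\sigma_q\fr=0\quad\text{and}\quad\fr\sigma_q=0.
\end{equation}
\end{Remark}

\begin{Remark}[Induced diagrams]\label{rmk:F}
For a module $M$, set $F_qM=Q(q,-)\otimes_\Bbbk M$. Serre duality gives $F_qM\cong\Hom_\Bbbk(Q(-,Sq),M)$. So $F_q$ is left adjoint to evaluation at $q$. It is also right adjoint to evaluation at $Sq$, with counit $t_q\otimes1\colon(F_qM)(Sq)\to M$. All these functors are exact, so the adjunctions extend to $\Ext^1$.

For a family $L$, set $FL=\coprod_qF_qL_q$. This is also the product, since the sum is finite at each object. Thus $F$ is left adjoint to $X\mapsto UX=(X(q))_q$ and right adjoint to $X\mapsto U'X=(X(Sq))_q$. The counit and the unit
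\[
FUX\xrightarrow{\ p_X\ }X\xrightarrow{\ i_X\ }FU'X
\]
are epic and monic, respectively, because $U$ and $U'$ are faithful. The functor $F$ is exact, sends families of projective modules to projective diagrams, and satisfies $CFL=L$. Hence $FL\in\cE$ by (E2).
\end{Remark}

\begin{Lemma}\label{lem:sigma}
Let $X$ be a diagram.
\begin{enumerate}
\item The morphism $C(i_Xp_X)\colon UX\to U'X$ has components $X(\sigma_q)$.
\item If $X\in\cE$, then $X(\sigma_q)$ induces an isomorphism $(CX)(q)\to(KX)(Sq)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:sigma}, the class of $y\in(F_qM)(q)$ in $(CF_qM)(q)=M$ is
\begin{equation}\label{eq:class}
(\epsilon_q\otimes1)(y)=(t_q\otimes1)(\sigma_qy).
\end{equation}
(i) Let $i_q\colon X\to F_q(X(Sq))$ be the $q$'th component of $i_X$. Then $(t_q\otimes1)i_q$ is the identity of $X(Sq)$. By \eqref{eq:class}, the morphism $C(i_Xp_X)$ sends $x\in X(q)$ to $(t_q\otimes1)(\sigma_qi_qx)=(t_q\otimes1)i_q(\sigma_qx)=\sigma_qx$.

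(ii) The map exists by \eqref{eq:socle} and is natural in $X$. The module $(KF_pM)(Sq)\cong\Hom_\Bbbk((Q/\fr)(Sq,Sp),M)$ is zero for $p\neq q$, and $t_q\otimes1$ identifies it with $M$ for $p=q$. So the map is bijective for $X=FL$ by \eqref{eq:class}. A general $X\in\cE$ has a presentation $FL'\to FL\to X\to0$. The kernels of both morphisms are in $\cE$ because $\cE$ is thick. By (E2), both $C$ and $K$ keep the presentation exact, and the claim follows.
\end{proof}

\begin{Remark}[A filtration]\label{rmk:filt}
The modules $\fr^n(q,p)/\fr^{n+1}(q,p)$ may have torsion, so we saturate. Let $\fa_n$ be the ideal of morphisms $\alpha$ such that $\lambda\alpha\in\fr^n$ for some non-zero-divisor $\lambda\in\Bbbk$. Then $\fa_0=Q$, $\fa_1=\fr$, $\fa_m\fa_n\subseteq\fa_{m+n}$, and $\fa_n=0$ for $n\gg0$. Each $(\fa_n/\fa_{n+1})(q,p)$ is finitely generated and torsion free over $\Bbbk$, hence projective. So
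\[
(V_nL)_p=\bigoplus_q(\fa_n/\fa_{n+1})(q,p)\otimes_\Bbbk L_q
\]
defines an exact endofunctor of the category of families. The sum is finite, so if $L$ has values in an additive subcategory, then so does $V_nL$. Multiplication gives a morphism
\begin{equation}\label{eq:graded}
V_nCX\to\fa_nX/\fa_{n+1}X,
\end{equation}
natural in $X$. It is invertible for $X=FL$, because $\fa_n(q,p)$ is a $\Bbbk$-linear direct summand of $Q(q,p)$.
\end{Remark}

\begin{Lemma}\label{lem:filt}
Let $T$ be a complex of diagrams of the form $FL$. If the homology of $CT$ is concentrated in degree $m$, then so is the homology of $T$, and $\HH_m(T)$ has a finite filtration with quotients $V_n\HH_m(CT)$.
\end{Lemma}

\begin{proof}
The subcomplexes $\fa_nT$ form a finite filtration of $T$ with quotients $V_nCT$ by \eqref{eq:graded}. Each $V_n$ is exact, so the claim follows from the long exact homology sequences.
\end{proof}

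For the rest of the section, $(\cA,\cB)$ is a complete hereditary cotorsion pair in $\Mod(A)$, and we write $\cX=\cA\cap\cB$, $\cC={}^\perp\cE(\cB)$, $\cF=\cE(\cA)^\perp$. By (E2), the classes $\cE(\cA)$ and $\cE(\cB)$ are closed under extensions and direct summands.

\begin{Lemma}\label{lem:orth}
\begin{enumerate}
\item Families with values in $\cA$ are in $\cC$, and families with values in $\cB$ are in $\cF$.
\item $\cE(\cA)\subseteq\cC$ and $\cE(\cB)\subseteq\cF$.
\item Diagrams in $\cC$ have values in $\cA$, and diagrams in $\cF$ have values in $\cB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $0\to Y\to Z\to M\to0$ be exact, where $Y\in\cE(\cB)$ and $M$ is a family with values in $\cA$. By (E2) we get an exact sequence of families $0\to KY\to KZ\to M\to0$. It splits, because $KY$ has values in $\cB$ by Lemma \ref{lem:sigma}(ii). A section $M\to KZ\subseteq Z$ splits the original sequence.

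Similarly, let $0\to B\to Z\to X\to0$ be exact, where $X\in\cE(\cA)$ and $B$ is a family with values in $\cB$. Then $0\to B\to CZ\to CX\to0$ is split exact, which gives a retraction $Z\to CZ\to B$.

(ii) Let $X\in\cE(\cA)$. By (E2), Lemma \ref{lem:filt} applies to a projective resolution of $X$ with terms of the form $FL$. So $X$ has a finite filtration with quotients $V_nCX$, and these are in $\cC$ by (i). Hence $\Ext^1(\cE(\cA),\cE(\cB))=0$, which is both inclusions.

(iii) For $M\in\cA$ and $B\in\cB$ we have $F_qM\in\cE(\cA)$ and $F_qB\in\cE(\cB)$. Now use $\Ext^1(X,F_qB)\cong\Ext^1_A(X(Sq),B)$ and $\Ext^1(F_qM,X)\cong\Ext_A^1(M,X(q))$.
\end{proof}

As in \cite{YL}, we first approximate exact objects. For chain complexes this is done with a horseshoe argument. For general $Q$ we instead lift a differential along the ideals $\fa_n$, using the obstruction calculus familiar from deformation theory; compare \cite{Lowen}.

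\begin{Proposition}\label{pro:lift}
For each $E\in\cE$ there are exact sequences
\[
0\to Y\to X\to E\to0\quad\text{and}\quad0\to E\to Y'\to X'\to0
\]
with $X,X'\in\cE(\cA)$ and $Y,Y'\in\cE(\cB)$.
\end{Proposition}

\begin{proof}
Step 1: Choose an exact sequence of families $0\to B\to M\to CE\to0$ where $M$ has values in $\cA$ and $B$ has values in $\cB$. Let $L$ be a resolution of $M$ by families of projective modules, and let $P$ be a projective resolution of $E$ whose terms are in the image of $F$. By (E2), the complex $CP$ is a resolution of $CE$. Lift $M\to CE$ to a chain map $L\to CP$ and let $\overline T$ be its mapping cone. Then $CP$ is a subcomplex of $\overline T$, the quotient is the suspension $\Sigma L$, and the homology of $\overline T$ is $B$, placed in degree $1$.

Set $T_j=P_j\oplus F(L_{j-1})$, so that $CT=\overline T$ as graded objects. Call an endomorphism $D$ of $T$ of degree $-1$ \emph{admissible} if it restricts to the differential of $P$ and $CD$ is the differential of $\overline T$. An admissible $D$ exists because each $F(L_{j-1})$ is projective, and it satisfies $D^2T\subseteq\fa_1T$.

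Step 2: Let $D$ be admissible with $D^2T\subseteq\fa_nT$ for some $n\geqslant1$. We construct an admissible $D'$ with $D'^2T\subseteq\fa_{n+1}T$.

The morphism $D^2$ vanishes on $P$, sends $\fr T$ into $\fa_{n+1}T$, and commutes with $D$. By the naturality of \eqref{eq:graded}, it induces a chain map of degree $-2$,
\[
\theta\colon\Sigma L=T/(P+\fr T)\longrightarrow\fa_nT/\fa_{n+1}T=V_n\overline T.
\]
The source is a suspended projective resolution of $M$ in the category of families. The homology of the target is $V_nB$, placed in degree $1$. So the homotopy class of $\theta$ lies in
\[
\prod_q\Ext_A^2\big(M_q,(V_nB)_q\big),
\]
which is zero because $(\cA,\cB)$ is hereditary. Hence $\theta=D\overline h+\overline hD$ for some $\overline h\colon\Sigma L\to V_n\overline T$ of degree $-1$.

The terms of $T/P$ are projective, so $\overline h$ is induced by a morphism $h\colon T\to\fa_nT$ which vanishes on $P$. Then $D'=D-h$ is admissible. In the expression $D'^2=(D^2-Dh-hD)+h^2$, the first term has image in $\fa_{n+1}T$ by the choice of $\overline h$, and the second has image in $\fa_{2n}T\subseteq\fa_{n+1}T$.

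Step 3: Since $\fa_n=0$ for $n\gg0$, Step 2 leads to an admissible $D$ with $D^2=0$. By Lemma \ref{lem:filt}, the complexes $T$ and $T/P$ have homology only in degree $1$. Set $Y=\HH_1(T)$ and $X=\HH_1(T/P)$. The homology sequence of $0\to P\to T\to T/P\to0$ is
\[
0\to Y\to X\to E\to0.
\]
The complexes $T$ and $T/P$ consist of projective objects and vanish in negative degrees. So they are homotopy equivalent to suspended projective resolutions of $Y$ and $X$. Since $CT=\overline T$ and $C(T/P)=\Sigma L$, it follows from (E2) that $Y,X\in\cE$, and that $CY\cong B$ and $CX\cong M$. This gives the first sequence.

Step 4: Embed $U'E$ in a family $J$ of injective modules. Then $E$ embeds in $FJ\in\cE(\cB)$, with cokernel $E'\in\cE$. Take a sequence $0\to Y''\to X'\to E'\to0$ as in Step 3, and let $Y'$ be the pullback of $FJ\to E'\leftarrow X'$. It is an extension of $FJ$ by $Y''$, so lies in $\cE(\cB)$, and $0\to E\to Y'\to X'\to0$ is exact.
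\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
If $E\in\cC\cap\cE$, then the first sequence in Proposition \ref{pro:lift} splits. If $E\in\cE\cap\cF$, then the second one splits. Together with Lemma \ref{lem:orth}(ii), this gives
\[
\cC\cap\cE=\cE(\cA)\quad\text{and}\quad\cE\cap\cF=\cE(\cB).
\]
Let $Z$ be any diagram. By (E1) there is a monomorphism $Z\to E$ with $E\in\cE$ and cokernel in ${}^\perp\cE\subseteq\cC$. Compose it with $E\to Y'$ from Proposition \ref{pro:lift}. The result is a monomorphism into an object of $\cE(\cB)$, and its cokernel is an extension of objects of $\cC$, hence in $\cC$. It splits if $Z\in\cC^\perp$, so $\cC^\perp=\cE(\cB)$.

Dually, there is an epimorphism $E\to Z$ with $E\in\cE$ and kernel in $\cE^\perp\subseteq\cF$. Composing with $X\to E$ gives an epimorphism from an object of $\cE(\cA)$ with kernel in $\cF$, and so ${}^\perp\cF=\cE(\cA)$.

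Thus $(\cC,\cE\cap\cF)$ and $(\cC\cap\cE,\cF)$ are cotorsion pairs, each with one of the two kinds of approximation sequence. They are complete by Salce's Lemma, since $\QMod$ has enough projectives and injectives. By (E1) the class $\cE$ is thick, so we have a Hovey triple. Its homotopy category is $\cD_Q(A)$ by (E1) and (M2).
\end{proof}

\begin{Lemma}\label{lem:coreQ}
The core of $(\cC,\cE,\cF)$ consists of the diagrams isomorphic to $FL$ for a family $L$ with values in $\cX$.
\end{Lemma}

\begin{proof}
The core is $\cE(\cA)\cap\cE(\cB)=\cE(\cX)$, which contains these diagrams. Conversely, let $W\in\cE(\cX)$ and set $L=CW$. The kernel $\fr FL$ of $FL\to L$ has a finite filtration with quotients $V_nL$, so is in $\cF$ by Lemma \ref{lem:orth}(i). Hence $W\to L$ lifts to $\varphi\colon W\to FL$, and $C\varphi$ is invertible. Then $C\Coker\varphi=0$, so $\varphi$ is epic. Since $FL\in\cE$, (E2) gives $C\Ker\varphi=0$, so $\varphi$ is monic.
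\end{proof}

\section{Main theorem}\label{sec:main}

This section proves Theorem \ref{thm:main}. We begin with a splitting criterion which does not involve a model structure.

\begin{Lemma}\label{lem:C}
A morphism $\varphi\colon FL\to FL'$ is radical if and only if each component of $C\varphi\colon L\to L'$ is radical. The same holds for ``semiregular''.
\end{Lemma}

\begin{proof}
For morphisms of families, both properties can be tested componentwise. On diagrams of the form $FL$, the functor $C$ is full because $CF$ is the identity. Its kernel is a nilpotent ideal, because a morphism $\psi\colon X\to Y$ with $C\psi=0$ sends $\fr^nX$ into $\fr^{n+1}Y$. So $1-\psi\varphi$ is invertible if and only if $1-C(\psi)C(\varphi)$ is. This proves the first claim, and shows that $C$ preserves semiregular morphisms.

Conversely, set $f=C\varphi$ and suppose that $gfg=g$ and that $f-fgf$ is radical. The endomorphism $a=F(g)\varphi$ is idempotent modulo a nilpotent ideal. The usual lifting of idempotents gives an idempotent $e=ra$, with $r$ a polynomial in $a$, such that $Ce=gf$. Set $\psi=erF(g)$. Then $\psi\varphi=e$ and $\psi\varphi\psi=\psi$. Moreover, $C(\varphi-\varphi\psi\varphi)=f-fgf$, so $\varphi-\varphi\psi\varphi$ is radical.
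\end{proof}

\begin{Proposition}\label{pro:criterion}
Let $\cX$ be any additive subcategory of $\Mod(A)$. Let $\omega_\cX$ consist of the direct summands of the diagrams $FL$ where $L$ has values in $\cX$. Let $X$ be a diagram with values in $\cX$.
\begin{enumerate}
\item $X$ is $\omega_\cX$-reduced if and only if each $X(\sigma_q)$ is radical.
\item $X$ is the direct sum of an $\omega_\cX$-reduced diagram and a diagram in $\omega_\cX$ if and only if each $X(\sigma_q)$ is semiregular.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the adjunctions in Remark \ref{rmk:F}, the morphism $p_X$ is an $\omega_\cX$-precover and $i_X$ is an $\omega_\cX$-preenvelope. Combine Lemmas \ref{lem:split}, \ref{lem:C}, and \ref{lem:sigma}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\cX=\cA\cap\cB$. Bifibrant diagrams have values in $\cX$ by Lemma \ref{lem:orth}(iii), and the core is $\omega_\cX$ by Lemma \ref{lem:coreQ}.

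(i) This follows from Proposition \ref{pro:criterion}, Theorem \ref{thm:char}, and Lemma \ref{lem:model}.

(ii) The implication (a) $\Rightarrow$ (b) is Proposition \ref{pro:core}, and (c) $\Leftrightarrow$ (d) holds by (M1) and Lemma \ref{lem:model}. If (b) holds, then each morphism in $\cX$ is semiregular by Lemma \ref{lem:corner}, so (d) follows from (i) and (M1).

(iii) Assume (d) and let $f\colon M\to M'$ be a morphism in $\cX$. We show that $f$ is semiregular by realising it inside a bifibrant diagram.

Step 1: There is an object $q$ with $\sigma_q\in\fr$.

Pick $0\neq\tau\in\fr(p,q)$. If $Sq\neq q$, then $\sigma_q\in\fr$. Otherwise write $\sigma_q=\lambda+\rho$ with $\lambda\in\Bbbk$ and $\rho\in\fr(q,q)$. By \eqref{eq:socle} we have $\lambda\tau=-\rho\tau$, so $\lambda^n\tau=(-\rho)^n\tau=0$ for $n\gg0$. Since $Q(p,q)$ is torsion free over the domain $\Bbbk$, we get $\lambda=0$.

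Step 2: We construct a bifibrant diagram $X$.

By \eqref{eq:socle}, the module $\Bbbk\sigma_q$, placed at $Sq$, is a subfunctor of $Q(q,-)$ annihilated by $\fr$. Since $t_q(\sigma_q)=1$, it is free of rank one and a $\Bbbk$-linear direct summand of $Q(q,Sq)$. So $G=Q(q,-)/\Bbbk\sigma_q$ has finitely generated projective values. Push out the objectwise split exact sequence
\[
0\to\Bbbk\sigma_q\otimes_\Bbbk M\to F_qM\to G\otimes_\Bbbk M\to0
\]
along $1\otimes f$. This gives an objectwise split exact sequence
\[
0\to\Bbbk\sigma_q\otimes_\Bbbk M'\to X\to G\otimes_\Bbbk M\to0.
\]
Saturate the subfunctors $\fr^nG$ as in Remark \ref{rmk:filt}. The result is a finite filtration of $G$ whose quotients are annihilated by $\fr$ and have finitely generated projective values. It is objectwise split, so induces a filtration of $G\otimes_\Bbbk M$. Hence $X$ has a finite filtration whose quotients are families with values in $\cX$, and $X$ is bifibrant by Lemma \ref{lem:orth}(i).

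Step 3: We compute $X(\sigma_q)$.

The map $\iota\colon M'\to X(Sq)$ given by $m'\mapsto\sigma_q\otimes m'$ is a split monomorphism. Since $\sigma_q\in\fr$, the map $\epsilon_q\otimes1$ on $(F_qM)(q)$ and the zero map on $(\Bbbk\sigma_q\otimes_\Bbbk M')(q)$ induce a split epimorphism $\pi\colon X(q)\to M$. The map $X(\sigma_q)$ vanishes on $(\Bbbk\sigma_q\otimes_\Bbbk M')(q)$, again because $\sigma_q\in\fr$. It sends the class of $\alpha\otimes m\in(F_qM)(q)$ to the class of $\sigma_q\alpha\otimes m=\sigma_q\otimes\epsilon_q(\alpha)m$, which is $\iota f(\epsilon_q(\alpha)m)$. Therefore
\[
X(\sigma_q)=\iota f\pi.
\]
This morphism is semiregular by (d) and part (i). So $f$ is semiregular by Lemma \ref{lem:corner}, which proves (b).
\end{proof}

\section{Projective and flat cotorsion coefficients}\label{sec:appl}

This section deduces Theorem \ref{thm:appl} from Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:appl}]
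(i) The flat and the cotorsion modules form a hereditary cotorsion pair which is complete by \cite{BEE}. Flat modules are closed under filtered colimits, so Theorem \ref{thm:main}(ii) applies.

(ii) By \cite[thm.\ P]{Bass}, the ring $A$ is left perfect, meaning that each module has a projective cover, if and only if $\Prj(A)$ is closed under filtered colimits. So the first statement follows from Theorem \ref{thm:main}(ii).

For the converse, Theorem \ref{thm:main}(iii) shows that $\Prj(A)$ is semiregular. Let $M$ be the cokernel of a morphism $f\colon P_1\to P_0$ of projective modules. Choose $g$ with $gfg=g$ and $f-fgf$ radical. Then $fg$ is an idempotent whose image lies in $\Image f$. So with $P=\Ker(fg)$, the module $M$ is the cokernel of the radical morphism $r=(1-fg)f\colon P_1\to P$.

Suppose $\Image r+N=P$ for a submodule $N$. Then $P_1\to P/N$ is surjective, so there is $s\colon P\to P_1$ with $\Image(1-rs)\subseteq N$. Since $1-rs$ is invertible, $N=P$. Hence $P\to M$ is a projective cover, and $A$ is left perfect.
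\end{proof}

\appendix

\section{Minimal models in the classic derived category}\label{app}

Let $A$ be any ring, set $\Bbbk=\mathbb Z$, and let $Q$ be given by the quiver $\cdots\to1\to0\to-1\to\cdots$ with the relations $\partial^2=0$. Diagrams are then chain complexes, $\cD_Q(A)$ is $\cD(A)$, and we can take $Sq=q-1$ and $\sigma_q=\partial_q$. The diagrams $FL$ are the contractible complexes. Following \cite{AM}, call a complex \emph{homotopically minimal} if each of its self homotopy equivalences is an isomorphism.

{\bf Proposition \ref{pro:criterion} for complexes.}
{\em Let $\cX$ be an additive subcategory of $\Mod(A)$.
\begin{enumerate}
\item A complex over $\cX$ is homotopically minimal if and only if its differentials are radical.
\item Each complex over $\cX$ is the direct sum of a homotopically minimal complex and a contractible complex if and only if $\cX$ is semiregular.
\end{enumerate}}

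\begin{proof}
An endomorphism of a complex over $\cX$ is null homotopic if and only if it factors through $\omega_\cX$. So $\omega_\cX$ consists of the contractible complexes over $\cX$, and a complex over $\cX$ is homotopically minimal if and only if it is $\omega_\cX$-reduced. Now apply Proposition \ref{pro:criterion}, noting that each morphism in $\cX$ is the differential of a two-term complex.
\end{proof}

A \emph{semi-flat-cotorsion} complex in the sense of \cite{NT} is a semi-flat complex of flat cotorsion modules. The next result was proved in \cite{NT} for commutative noetherian rings of finite Krull dimension. Its second statement was left as a question for general rings in the appendix of that paper.

{\bf Theorem \ref{thm:appl}(i) for complexes.}
{\em Over any ring $A$, each complex of flat cotorsion modules is the direct sum of a homotopically minimal complex and a contractible complex. Each complex is isomorphic in $\cD(A)$ to a homotopically minimal semi-flat-cotorsion complex.}

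\begin{proof}
The flat cotorsion modules form a semiregular subcategory by Proposition \ref{pro:core}, which gives the first statement. Each complex is isomorphic in $\cD(A)$ to a semi-flat-cotorsion complex by \cite{Gil04}; see the appendix of \cite{NT}. Removing a contractible direct summand preserves both this property and the isomorphism class in $\cD(A)$.
\end{proof}

\end{document}
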